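\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fW}{\mathfrak{W}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rev}{\mathrm{rev}}\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\FP}{FPdim}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Vep}{Vec}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{note}{Note}
\newtheorem*{theorem}{Theorem}

\title{The Witt group of nondegenerate braided fusion categories is not generated by quantum group categories}
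\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=0.5\baselineskip
\setlength{\parindent}{0cm}
\maketitle

\begin{abstract}
\noindent To a simple Lie algebra $\fg$ and a root of unity $q$ with nonempty Weyl alcove one attaches a braided fusion category $\cC(\fg,q)$. A conjecture stated by M\"uger, in the spirit of Moore and Seiberg, asserts that these categories generate the Witt group of modular categories. We disprove it. A known modular category of rank 44, coming from a subregular $W$-algebra of type $E_8$, is shown to be simple and completely anisotropic. Fourteen of its Galois conjugates span a free direct factor of the Witt group whose complement contains every quantum group class and every Galois conjugate of a pseudo-unitary class. Along the way we prove that the root lattice subcategories in types $B$ and $C$ at odd roots of unity are completely anisotropic in every rank.
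\end{abstract}

\section{Introduction}

The Witt group $\cW$ of Davydov, M\"uger, Nikshych, and Ostrik \cite{DMNO} consists of nondegenerate braided fusion categories modulo Drinfeld centers. It gives a precise form to the expectation of Moore and Seiberg \cite{MS} that all rational conformal field theories come from Lie theory, because extensions, orbifolds and cosets do not lead out of a subgroup of $\cW$. M\"uger \cite[Conjecture 8.3]{survey} conjectured that the Witt group of modular categories is generated by the quantum group categories $\cC(\fg,q)$, for $\fg$ simple and $q$ a root of unity. The goal of this paper is Theorem \ref{main}, which shows that this is false. The counterexample is the category $\cE$ of modules over a rational $W$-algebra of Arakawa and van Ekeren \cite{AvE}. It also supplies a completely anisotropic modular category that is not of Lie type; Gannon \cite[Section 1]{gannon} remarked that he knew of none.

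Centers of exotic fusion categories are Witt trivial, so they have no bearing on the conjecture. We use the strategy by which Davydov, Nikshych, and Ostrik \cite{DNO} and Schopieray \cite{sl3} found the Witt relations for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$: exhibit representatives that are simple and completely anisotropic, and use the independence of their classes. To apply this to generators rather than relations, one must show that $\cE$ is not a factor of the anisotropic representative of any $\cC(\fg,q)$. This seems to require a classification of \'etale algebras, whereas the results of \cite{bounds,gannon} leave infinitely many pairs of rank and level undecided. We avoid the problem in two steps. First, no Galois conjugate of $\cE$ is pseudo-unitary (Theorem \ref{exotic}), which disposes of all affine Lie algebra categories and their conjugates at once. Second, in the remaining categories the Frobenius-Perron character has a Galois conjugate represented by an object whose square is small and explicit, and this yields complete anisotropy uniformly in the rank (Theorem \ref{undiv}). Since $\cE$ is not pseudo-unitary, the corresponding question for the pseudo-unitary subgroup $\cW_\text{un}$ \cite[Question 6.4]{DMNO} is not settled here.

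Section \ref{prelim} develops a criterion for complete anisotropy and the independence statement that we need. Section \ref{qg} applies the criterion to quantum groups and Section \ref{E} studies $\cE$. These are combined in Section \ref{gen}, and we close with some questions.

\section{Preliminaries}\label{prelim}

\subsection{Fusion subcategories and \'etale algebras}

We work over $\mathbb{C}$ and follow \cite{tcat}. The centralizer of a fusion subcategory $\cD$ is written $\cD'$, and $\cC_A^0$ denotes the local modules over a connected \'etale algebra $A\in\cC$. A braided fusion category is \emph{simple} if it has no proper nontrivial fusion subcategory, \emph{unpointed} if $\1$ is its only invertible object, and \emph{completely anisotropic} if $\1$ is its only connected \'etale algebra. Twisting scalars by $\sigma\in\mathrm{Aut}(\mathbb{C})$ gives the Galois conjugate $\cC^\sigma$. We call $\cC$ \emph{Galois pseudo-unitary} if some $\cC^\sigma$ is pseudo-unitary. The following facts are known.

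\begin{itemize}
\item[(F1)] If $\cD\subset\cC$ is nondegenerate then $\cC\simeq\cD\boxtimes\cD'$. If $\cC$ is nondegenerate then $\FP(\cD)\FP(\cD')=\FP(\cC)$ for every $\cD$, and $\cC_\text{pt}=(\cC_\text{ad})'$ \cite{mug,DGNO}.
\item[(F2)] For nondegenerate $\cC$ one has $[\cC_A^0]=[\cC]$ and $\FP(\cC_A^0)=\FP(\cC)/\FP(A)^2$. Taking $A$ maximal gives the unique completely anisotropic representative of $[\cC]$ \cite[Sections 3, 5]{DMNO}.
\item[(F3)] Let $\cB_1,\cB_2$ be nondegenerate and completely anisotropic. Every connected \'etale algebra in $\cB_1\boxtimes\cB_2$ has the form $\bigoplus_X X^*\boxtimes\phi(X)$, where $\cD_i\subset\cB_i$ are fusion subcategories, $\phi:\cD_1\to\cD_2^\rev$ is a braided equivalence, and $X$ runs over the simple objects of $\cD_1$ \cite[Theorem 3.6]{DNO}.
\item[(F4)] A symmetric subcategory of a completely anisotropic category has no nontrivial Tannakian subcategory, so it is $\Vep$ or $\mathrm{sVec}$ \cite[Section 9.9]{tcat}.
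\end{itemize}

\begin{lem}\label{dich}
Let $\cE\subset\cB$ be simple, nondegenerate and not pointed. Then every fusion subcategory of $\cB$ contains $\cE$ or is contained in $\cE'$.
\end{lem}
\begin{proof}
We have $\cB\simeq\cE\boxtimes\cE'$. A subcategory containing a simple object $X\boxtimes Y$ with $X\neq\1$ contains $X\otimes X^*$. This generates $\cE$ because $\cE$ is simple and unpointed.
\end{proof}

\begin{lem}\label{product}
Let $\cC$ be nondegenerate, unpointed, completely anisotropic, and generated by a simple object $V$. If $\cC$ is not simple, then $\cC\simeq\cD\boxtimes\cD'$ and $V=X\boxtimes X'$ with $X$ and $X'$ not invertible. In particular $\dim\End(V\otimes V^*)$ is a composite number.
\end{lem}
\begin{proof}
By (F4) every fusion subcategory $\cD$ is nondegenerate, so (F1) applies. The objects $X$ and $X'$ generate $\cD$ and $\cD'$.
\end{proof}

\begin{lem}\label{inherit}
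Each of the following properties passes from a braided fusion category $\cC$ to its fusion subcategories and to the categories $\cC_A^0$:
\begin{enumerate}
\item[\textnormal{(a)}] being Galois pseudo-unitary;
\item[\textnormal{(b)}] all double braidings $c_{Y,X}c_{X,Y}$ having finite order prime to $29$.
\end{enumerate}
\end{lem}
\begin{proof}
Only $\cC_A^0$ needs comment. For (a) we may suppose that all dimensions in $\cC$ are positive and, after embedding $\cC$ in its center, that $\cC$ is modular. Then $\theta_A=\id$ \cite[Lemma 2.2.4]{bounds}, and a local module $M$ has dimension $\dim_\cC(M)/\dim_\cC(A)>0$ \cite[Theorem 1.18]{KO}. For (b), the double braiding on $M\otimes_AN$ is induced by that on $M\otimes N$.
\end{proof}

\subsection{Galois symmetry}

Let $\cC$ be modular, with twist $\theta$ and unitary $S$-matrix $S$. The characters of its Grothendieck ring $K(\cC)$ are $\chi_Y(X)=S_{X,Y}/S_{\1,Y}$, one for each simple $Y$. For each $\sigma\in\mathrm{Aut}(\mathbb{C})$ there are a permutation $\hat\sigma$ and signs $\epsilon_\sigma$ such that $\sigma(S_{X,Y})=\epsilon_\sigma(X)S_{\hat\sigma X,Y}$ \cite{CG}.

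\begin{defi}
A simple object $Y$ is a \emph{Perron object} if $\chi_Y=\sigma\circ\FP$ for some $\sigma\in\mathrm{Aut}(\mathbb{C})$.
\end{defi}

Without pseudo-unitarity an \'etale algebra need not have trivial twist, so we begin with a reduction.

\begin{lem}\label{twist}
If $A\in\cC$ is connected \'etale then $\theta_A^2=\id$. If moreover $\cC$ is unpointed and $A\neq\1$, then $A$ has a connected \'etale subalgebra $A_+\neq\1$ with trivial twist.
\end{lem}
\begin{proof}
Commutativity makes $\theta_A$ an algebra automorphism. It preserves the nondegenerate pairing $A\otimes A\to A\to\1$, so $\theta_X^2=1$ for each summand $X$. Thus $\theta_A$ defines a grading $A=A_+\oplus A_-$, and we may assume $A_-\neq0$. Since $A$ has no proper nonzero ideals, $A_-A_-=A_+$, so $A_-$ is an invertible $A_+$-module. Every $A_+$-module $M$ is then projective, being a summand of $M\otimes_{A_+}A$. Hence $A_+$ is separable \cite[Proposition 2.7]{DMNO}. If $A_+=\1$, then $A_-$ would be a nontrivial invertible object of $\cC$.
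\end{proof}

Part (a) of the next lemma is a form of the parity rule of \cite{CG}. Part (b) adapts Gannon's combination of Galois symmetry with Ocneanu's lemma \cite{gannon}. Gannon uses Galois conjugates of $\1$; we use Perron objects, which are different objects when $\cC$ is not Galois pseudo-unitary.

\begin{lem}\label{galois}
Let $A\in\cC$ be connected \'etale with $\theta_A=\id$.
\begin{enumerate}
\item[\textnormal{(a)}] For every simple summand $X$ of $A$, the number $\FP(X)$ is totally positive.
\item[\textnormal{(b)}] If $Y$ is a Perron object and $\1$ is the only common simple summand of $Y\otimes Y^*$ and $A$, then $Y$ centralizes $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B_{M,X}$ be the multiplicity of $X$ in a simple local module $M$. By \cite[Section 4]{KO}, $\cC_A^0$ is modular and its suitably normalized $S$-matrix $S'$ satisfies $BS=S'B$. Applying $\sigma$ to this equation and cancelling $S$ gives
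\[\epsilon_\sigma(X)B_{A,X}=\epsilon'_\sigma(A)B_{\hat\sigma A,\hat\sigma X}.\]
As $B$ is nonnegative, $\epsilon_\sigma$ is constant on the summands of $A$, and these include $\1$. Choose $O$ with $\chi_O=\FP$. Then
\[\sigma(\FP X)=\sigma\left(\frac{S_{X,O}}{S_{\1,O}}\right)=\frac{S_{\hat\sigma X,O}}{S_{\hat\sigma\1,O}}=\frac{\FP(\hat\sigma X)}{\FP(\hat\sigma\1)}>0,\]
which proves (a).

In (b) we have $(S'B)_{A,Y}=(BS)_{A,Y}=S_{\1,Y}\chi_Y(A)\neq0$. So $Y$ occurs in a simple local module $M$, and there is a nonzero module map $Y\otimes A\to M$. The module $Y\otimes A$ is simple, because its endomorphism space $\Hom(Y^*\otimes Y,A)$ is one-dimensional. It is therefore local, which means that $Y$ centralizes $A$.
\end{proof}

\begin{cor}\label{criterion}
Suppose $\cC$ has a Perron object $Y$ such that $Y\otimes Y^*$ generates $\cC$, and no nontrivial simple summand of $Y\otimes Y^*$ has both trivial twist and totally positive Frobenius-Perron dimension. Then $\cC$ is unpointed and completely anisotropic.
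\end{cor}
\begin{proof}
We have $\cC=\cC_\text{ad}$, so $\cC$ is unpointed by (F1). By Lemma \ref{galois} a connected \'etale algebra with trivial twist centralizes $Y$, hence all of $\cC$, and so equals $\1$. Now apply Lemma \ref{twist}.
\end{proof}

\subsection{Simple factors in the Witt group}

The following is a variant of the independence results of \cite[Section 5]{DNO} used in \cite{sl3}. We prove it directly in $\cW$.

\begin{prop}\label{split}
Let $\cE_1,\dots,\cE_t$ be nondegenerate, simple, completely anisotropic and not pointed, and suppose the $2t$ categories $\cE_i,\cE_i^\rev$ are pairwise inequivalent. Let $\cU\subset\cW$ consist of the classes whose completely anisotropic representative contains none of these $2t$ categories. Then $\cU$ is a subgroup, the classes $[\cE_i]$ freely generate a subgroup $\Z^t$, and $\cW=\cU\times\Z^t$.
\end{prop}
\begin{proof}
Clearly $\cU$ contains $[\Vep]$ and is closed under inverses. Let $\cB_1,\cB_2$ be completely anisotropic with classes in $\cU$. Put $\cB=(\cB_1\boxtimes\cB_2)_A^0$ with $A$ maximal, and take $\cD_1,\cD_2$ as in (F3). Since $\FP(A)=\FP(\cD_i)$, (F1) and (F2) give $\FP(\cB)=\FP(\cD_1'\boxtimes\cD_2')$.

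The free module functor $\cD_1'\boxtimes\cD_2'\to\cB$ is braided and is fully faithful on each factor. The part of $A$ lying in $\cD_1'\boxtimes\cD_2'$ has dimension $\FP(\cD_1\cap\cD_1')$, which is at most 2 by (F4). Hence the image generates a subcategory $\mathcal{I}$ with $\FP(\cB)\leq2\FP(\mathcal{I})$ \cite[Lemma 6.2.4]{tcat}. Suppose $\cB$ contained one of the $2t$ categories, say $\cE$. Neither $\cD_i'$ contains $\cE$, so $\mathcal{I}\subset\cE'$ by Lemma \ref{dich}. This gives $\FP(\cE)\leq2$, which is impossible since $\cE$ is not pointed. Thus $\cU$ is a subgroup.

By (F1) we can split factors off a completely anisotropic category, so $\cU$ and the $[\cE_i]$ generate $\cW$. Finally, consider a nonempty Deligne product of copies of the $2t$ categories in which no $\cE_i$ appears together with $\cE_i^\rev$. By Lemma \ref{dich} its only nontrivial simple subcategories are its factors. By (F3) and induction on the number of factors it is completely anisotropic, so its class is not in $\cU$.
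\end{proof}

\section{The categories $\cC(\fg,q)$}\label{qg}

\subsection{Numerical data}\label{qgdata}

Let $\fg$ be a simple Lie algebra with root lattice $Q$, Weyl group $\fW$ and fundamental weights $\omega_i$, numbered as in Bourbaki. Normalize the invariant form so that short roots have squared length 2 and long roots $2m$. Write $\rho$ and $\check\rho$ for the half sums of positive roots and coroots. Let $q^2$ have order $\ell$. Let $\beta$ be the highest root if $m\mid\ell$, and the highest short root otherwise. The \emph{Weyl alcove} is
\[\Lambda_0=\{\lambda\text{ dominant}:\langle\lambda+\rho,\beta\rangle<\ell\}.\]
When $\Lambda_0\neq\emptyset$, as we always assume, tilting modules modulo negligible morphisms form a ribbon fusion category $\cC(\fg,q)$ with simple objects indexed by $\Lambda_0$ \cite{AP,sawin}. The braiding depends on a choice of fractional power of $q$, and any choice is allowed.

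The representation ring of $\fg$ maps onto $K(\cC(\fg,q))$, compatibly with the grading by weights modulo $Q$. The irreducible module of highest weight $\lambda$ goes to $\lambda$ if $\lambda\in\Lambda_0$, and to $0$ if $\langle\lambda+\rho,\beta\rangle=\ell$. For $\lambda,\mu\in\Lambda_0$ and any $\fg$-module $U$,
\begin{equation}\label{st}
\theta_\lambda=q^{\langle\lambda,\lambda+2\rho\rangle},\qquad\chi_\mu(U)=\sum_\nu\dim(U_\nu)\,q^{2\langle\nu,\mu+\rho\rangle},
\end{equation}
where $\chi_\mu$ is the normalized Hopf link invariant.

If $m\mid\ell$, some Galois conjugate of $q$ is $\pm e^{\pi i/\ell}$, and so $\cC(\fg,q)$ is Galois pseudo-unitary \cite{wenzl}. The remaining cases are types $B$, $C$, $F_4$ with $\ell$ odd and type $G_2$ with $3\nmid\ell$. Their failure to be pseudo-unitary is studied in \cite{rowell,nonpu}. For these, Rowell \cite[Section 3.1]{rowell} proved
\begin{equation}\label{fp}
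\FP(\lambda)=\sum_\nu\dim(U_\nu)\,e^{2\pi i\langle\nu,\check\rho\rangle/\ell}=\prod_{\alpha>0}\frac{\sin(\pi\langle\lambda+\rho,\check\alpha\rangle/\ell)}{\sin(\pi\langle\rho,\check\alpha\rangle/\ell)},
\end{equation}
where $U$ is irreducible of highest weight $\lambda\in\Lambda_0$.

\subsection{Decomposition when $m\nmid\ell$}

Assume $m\nmid\ell$ for the rest of Section \ref{qg}. Let $\cC_0\subset\cC(\fg,q)$ be the fusion subcategory with simple objects $\Lambda_0\cap Q$.

\begin{prop}\label{decomp}
The category $\cC_0$ is modular, and $\cC(\fg,q)\simeq\cC_0\boxtimes\cP$ with $\cP$ pointed.
\end{prop}
\begin{proof}
If $\mu\in\Lambda_0\cap Q$ centralizes $\cC_0$, then $\chi_\mu=\chi_0$ on $\Z[Q]^\fW$. Invariants separate $\fW$-orbits on $\Hom(Q,\mathbb{C}^\times)$. So by (\ref{st}), for some $w\in\fW$ the element $\gamma=w(\mu+\rho)-\rho$ of $Q$ satisfies $\langle\gamma,Q\rangle\subset\ell\Z$. The discriminant of $Q$ is a power of the prime $m$, hence $\gamma\in\ell Q$. Distinct points of $\Lambda_0+\rho$ are inequivalent under $\fW\ltimes\ell Q$, so $\mu=0$. Now (F1) applies, and $\FP(\cP)\leq2$ because $Q$ has index at most 2 in the weight lattice.
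\end{proof}

Write each $\lambda\in\Lambda_0$ as $\bar\lambda\boxtimes g$ with $\bar\lambda\in\cC_0$ and $g$ invertible. Then $\chi_{\bar\lambda}=\chi_\lambda$ on $K(\cC_0)$. All objects are self-dual in these types, so $\bar\lambda\otimes\bar\lambda^*=\lambda\otimes\lambda$. Comparing (\ref{st}) with (\ref{fp}) gives the following.

\begin{lem}\label{perron}
Suppose there are $w\in\fW$ and an integer $r$ prime to $\ell$ such that $\langle\nu,\lambda+\rho\rangle\equiv r\langle\nu,w\check\rho\rangle\pmod\ell$ for all $\nu\in Q$. Then $\bar\lambda$ is a Perron object of $\cC_0$. In particular this holds if $\lambda+\rho=m\check\rho$.\qed
\end{lem}

\subsection{Simplicity and complete anisotropy of $\cC_0$}

The classical types rest on a fact about quantum binomial coefficients. Put
\[G_{a,b}(x)=\prod_{j=1}^a\frac{\sin\pi(b+j)x}{\sin\pi jx}=e^{-\pi iabx}\binom{a+b}{a}_z,\qquad z=e^{2\pi ix}.\]
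This is symmetric in $a$ and $b$, and it is an integer Laurent polynomial in $z$ when $ab$ is even.

\begin{lem}\label{binom}
Let $\ell$ be odd, and let $a,b\geq1$ with $a+b$ odd and less than $\ell$. Then $G_{a,b}(1/\ell)$ is not totally positive.
\end{lem}
\begin{proof}
We may take $a$ even and $b$ odd. Let $d$ be the largest power of 2 dividing $a$, and choose integers with $dr-c\ell=1$. Then $c$ is odd and $r$ is prime to $\ell$. At $x=c/d$ the number $z$ is a primitive $d$-th root of unity. By the $q$-Lucas theorem the Gaussian binomial coefficient there equals $\binom{\lfloor(a+b)/d\rfloor}{a/d}>0$. Since $abc/d$ is odd, $G_{a,b}(c/d)<0$.

A real zero of $G_{a,b}$ is a fraction $u/v$ with $0<v\leq a+b<\ell$. If $u/v>c/d$ then
\[\frac uv-\frac cd\geq\frac1{dv}>\frac1{d\ell}=\frac r\ell-\frac cd.\]
So there is no zero in $[c/d,r/\ell]$, and the Galois conjugate $G_{a,b}(r/\ell)$ is negative.
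\end{proof}

\begin{theo}\label{undiv}
Let $m\nmid\ell$. In types $F_4$ and $G_2$ assume also that $29\mid\ell$ or $\ell>92$. Then $\cC_0$ is simple, unpointed and completely anisotropic. If $29\mid\ell$, its rank is not $44$.
\end{theo}
\begin{proof}
In each type we verify the hypotheses of Corollary \ref{criterion} for an object $Y=\bar\lambda$. We then apply Lemma \ref{product} to $\bar V$, where $V$ is the vector representation in types $B,C$ and the smallest nontrivial representation otherwise. In types $B_n$ and $C_n$ $(n\geq2)$ write $\ell=2n+2k+1$. If $k=0$ then $\cC_0=\Vep$, so let $k\geq1$.

\emph{Type $B_n$.} In the usual coordinates the alcove is $2\lambda_1\leq2k+1$, and the simple objects of $\cC_0$ are the $\binom{n+k}{n}$ partitions in it. Tensoring one of these with $V$ produces no weight beyond the wall of the alcove. So $V$ generates $\cC_0$, by adding one box at a time. The spin weight $\lambda=\omega_n$ satisfies $\lambda+\rho=2\check\rho$, and
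\[\lambda\otimes\lambda=\bigoplus_{j=0}^n\Lambda^jV,\qquad\FP(\Lambda^jV)=G_{j,2n+1-j}(1/\ell)\]
by (\ref{fp}). Lemmas \ref{perron} and \ref{binom} show that Corollary \ref{criterion} applies. Simplicity follows from $\dim\End(V\otimes V)\leq3$.

\emph{Type $C_n$.} The alcove consists of the partitions with $\lambda_1+\lambda_2\leq2k+1$. The involution $\lambda_1\mapsto2k+1-\lambda_1$ reverses both the parity of a partition and the truth of $\lambda_1\leq k$. So $\cC_0$ again has rank $\binom{n+k}{n}$. As before $V$ generates $\cC(\fg,q)$, and hence $V\otimes V$ generates $\cC_0$. Take $\lambda=(k,\dots,k)$. The coordinates of $\lambda+\rho$ are $\ell/2-(j-1/2)$ for $1\leq j\leq n$, and elements of $Q$ have even coordinate sum. Thus $\bar\lambda$ is a Perron object by Lemma \ref{perron}. We claim that
\begin{equation}\label{square}
\lambda\otimes\lambda=\bigoplus_{j=0}^kS^{2j}V,\qquad S^{2k}V\otimes S^{2k}V=V\otimes V.
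\end{equation}
It suffices to evaluate each $\chi_\mu$. By (\ref{st}) this means evaluating symplectic characters at a point $(t_1,\dots,t_n)$ for which the $t_i^{\pm1}$ are $2n$ distinct $\ell$-th roots of unity different from 1. Let $h_j$ be the value of $S^jV$, and put
\[H(z)=\sum_jh_jz^j=\prod_i(1-t_iz)^{-1}(1-t_i^{-1}z)^{-1}.\]
Write $t_i=u_i^2$ with $u_i^\ell=1$, so that $t_i^{k+j}=u_i^{2j-2n-1}$. Weyl's character and denominator formulas give
\[\chi_\mu(\lambda)=\frac{\det(t_i^{k+j}-t_i^{-k-j})}{\det(t_i^j-t_i^{-j})}=\pm\frac{\det(u_i^{2j-1}-u_i^{1-2j})}{\det(u_i^{2j}-u_i^{-2j})}=\pm\prod_i\frac1{u_i+u_i^{-1}}.\]
Therefore $\chi_\mu(\lambda)^2=H(-1)$. On the other hand $P(z)=(1-z^\ell)H(z)$ is the product of $1-tz$ over the other $2k+1$ roots of $t^\ell=1$, a set containing 1 and closed under inversion. Hence $P(z)=\sum_{j\leq2k+1}h_jz^j$ and $h_{2k+1-j}=-h_j$. This gives $h_{2k}^2=h_1^2$ and
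\[\sum_{j=0}^kh_{2j}=\frac{P(1)+P(-1)}2=H(-1),\]
which proves (\ref{square}). In particular $\lambda\otimes\lambda$ generates $\cC_0$. By (\ref{fp}) we have $\FP(S^{2j}V)=G_{2j,2n-1}(1/\ell)$, and we conclude as in type $B_n$.

In both classical types, if $29\mid\ell$ then $n+k\geq14$. As $\binom{14}{2}>44$, rank 44 would force $n+k=44$. Then $\ell=89$, which is not a multiple of 29.

\emph{The exceptional types.} Take $\lambda=m\check\rho-\rho$, which is $2\omega_1$ for $G_2$ and $\omega_3+\omega_4$ for $F_4$. Since $\ell\geq29$, the products $\lambda\otimes\lambda$, $V\otimes V$ and $\fg\otimes\fg$ decompose classically. The first contains $V$, the second contains $\fg$, and the last two together contain all fundamental representations. So $V$, and hence $\lambda\otimes\lambda$, generates $\cC_0=\cC(\fg,q)$. Put $c(\nu)=\langle\nu,\nu+2\rho\rangle/2$. A nontrivial summand $\nu$ of $\lambda\otimes\lambda$ has $0<c(\nu)\leq c(2\lambda)$, and its twist is trivial exactly when $\ell\mid c(\nu)$.

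\emph{Type $G_2$.} Here $c(a\omega_1+b\omega_2)=a^2+3ab+3b^2+5a+9b$. Its positive values up to $c(2\lambda)=36$ are $6,12,14,21,24,30,32,36$. None is divisible by $\ell$, so Corollary \ref{criterion} applies. The alcove contains the 56 weights with $2a+3b\leq23$. We have $\dim\End(V\otimes V)=4$ and $V\subset V\otimes V$. A factorization as in Lemma \ref{product} would therefore have $X\otimes X=\1\oplus X$ and $X'\otimes X'=\1\oplus X'$, and $\cC_0$ would have rank 4. So $\cC_0$ is simple.

\emph{Type $F_4$.} Use coordinates in which $\rho=\frac12(11,5,3,1)$, and put $x=\nu+\rho$. Then $x$ lies in $\Z^4$ or $(\Z+\frac12)^4$, with $x_2>x_3>x_4>0$ and $x_1>x_2+x_3+x_4$. We have $c(\nu)=\sum x_i^2-39$ and $c(2\lambda)=92$. So we need only consider $\ell\in\{29,87\}$ and $\sum x_i^2\in\{68,97,126\}$. For integral $x$ the values of $\sum x_i^2$ up to 126 are as follows.
\[\begin{array}{|c|c|c|c|c|}\hline
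(x_2,x_3,x_4)&(3,2,1)&(4,2,1)&(4,3,1)&(5,2,1)\\\hline
\sum x_i^2&63,78,95,114&85,102,121&107,126&111\\\hline
\end{array}\]
For half-integral $x$ the sum is odd, so it would have to be 97. Then $2(x_2,x_3,x_4)$ is one of $(5,3,1)$, $(7,3,1)$, $(7,5,1)$, $(7,5,3)$, $(9,3,1)$. The corresponding values $353,329,313,305,297$ of $(2x_1)^2$ are not squares. This leaves only $x=(10,4,3,1)$, for which (\ref{fp}) gives
\[\FP(\nu)=\frac{[8][10][12][13][14][16][18][20]}{[1]^3[3]^2[4][5]^2},\qquad[j]=\sin\frac{\pi j}\ell.\]
Its Galois conjugates are obtained by replacing $[j]$ by $[rj]$. Exactly three factors become negative for $(\ell,r)=(29,2)$, and exactly five for $(\ell,r)=(87,7)$. So Corollary \ref{criterion} applies. Simplicity follows from $\dim\End(V\otimes V)=5$. Lastly, the alcove contains the 45 weights $a\omega_1+b\omega_4$ with $a+b\leq8$.
\end{proof}

\section{A modular category of rank 44}\label{E}

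\subsection{Numerical data for $\cE$}

Now let $\fg$ have type $E_8$, with highest root $\beta$, and put $\zeta=e^{2\pi i/29}$. Let $\Sigma$ be the set of $\eta\in Q$ for which the nine integers $\langle\eta,\alpha_1\rangle,\dots,\langle\eta,\alpha_8\rangle$ and $29-\langle\eta,\beta\rangle$ are nonnegative and exactly one is zero. It is a set of representatives for the $\fW\ltimes29Q$-orbits of those $\eta\in Q$ having exactly one positive root $\alpha_\eta$ with $29\mid\langle\eta,\alpha_\eta\rangle$. For $r$ prime to 29 we may thus define $[r\eta]\in\Sigma$ as the representative of $r\eta$. Both $\rho$ (with $\alpha_\rho=\beta$) and $\eta_0:=\rho-\omega_4$ lie in $\Sigma$. Put
\[C(\eta,\eta')=\sum_{w\in\fW}\det(w)\langle w\alpha_\eta,\alpha_{\eta'}\rangle\,\zeta^{-\langle w\eta,\eta'\rangle}.\]
We need the following case of the results of \cite{AvE}; see Main Theorem 2 and Theorem 12.2 there. The auxiliary vector in their formula is taken to be the root $\alpha_*$, and the tensor factor belonging to the numerator 30 is a scalar.

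\begin{theorem}[Arakawa--van Ekeren]
The simple subregular $W$-algebra of type $E_8$ at level $-30+30/29$ is rational and lisse. Its irreducible modules are indexed by $\Sigma$ and have conformal weights
\[h_\eta=\frac{|29\rho-30\eta|^2-|29\rho-30\eta_0|^2}{2\cdot29\cdot30}.\]
The $S$-matrix of their trace functions has entries $S_{\eta,\eta'}=\pm\kappa\,C(\eta,\eta')$ for a constant $\kappa$.
\end{theorem}

This vertex operator algebra is of CFT type with zero weight one space, so it is self-dual. By Huang's theorem \cite{huang} its modules form a modular category $\cE$ with this $S$-matrix and twists $e^{2\pi ih_\eta}$. Modular data for subregular $E_8$ with denominator 29 are worked out explicitly in \cite{ABEY}. We need only the twists and one column of $S$, and we compute these by hand. Expanding $h_\eta$ gives
\[\theta_\eta=\zeta^{e(\eta)},\qquad e(\eta):=\tfrac12(|\eta|^2-|\eta_0|^2),\qquad|\rho|^2=620,\quad|\eta_0|^2=380.\]

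\begin{lem}\label{twists}
The category $\cE$ has rank $44$ and unit $\eta_0$. It has exactly one nontrivial simple object $Z$ with trivial twist, and $\prod_\eta\theta_\eta=\zeta^{21}$.
\end{lem}
\begin{proof}
Apart from $\rho$, which has $e(\rho)=120$, the elements of $\Sigma$ are $\rho-\omega_i+\nu$ with $\nu$ dominant and $\langle\nu,\beta\rangle<\langle\omega_i,\beta\rangle$. The possible $\nu$ form an initial segment of the list
\begin{gather*}
0\mid\omega_8,\ \omega_1\mid\omega_7,\ \omega_2\mid\omega_6,\ \omega_3,\ 2\omega_8,\ \omega_1+\omega_8,\ 2\omega_1\mid\\
\omega_5,\ \omega_7+\omega_8,\ \omega_2+\omega_8,\ \omega_1+\omega_7,\ \omega_1+\omega_2.
\end{gather*}
The inverse Cartan matrix gives the values of $e(\rho-\omega_i+\nu)$, in the same order:
\[\begin{array}{|c||c|c|c|c|c|}\hline
i=4&0&24,38&48,57&72,78,50,64,80&96,75,84,90,100\\
i=5&20&45,60&70,80&95,102,72,87,104&\\
i=3&36&62,77&88,98&&\\
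i=6&42&68,84&94,105&&\\
i=2&56&83,99&&&\\
i=7&66&93,110&&&\\
i=1&76&&&&\\
i=8&92&&&&\\\hline
\end{array}\]
Together with 120 these are 44 numbers, with sum $3240\equiv21\pmod{29}$. The only multiples of 29 among them are 0 and 87. The corresponding modules have conformal weights $0$ and $-10$, so the first is the unit.
\end{proof}

For $1\leq j\leq14$, let $M_j(\eta)$ be the number of positive roots $\alpha$ with $\langle\eta,\alpha\rangle\equiv\pm j\pmod{29}$. Put $s_j=2\sin(\pi j/29)$ and $f(\eta)=\prod_js_j^{M_j(\eta)}$.

\begin{prop}\label{dims}
In $\cE$ we have $\chi_\rho=\FP$ and $\FP(\eta)=f(\eta)/f(\eta_0)$.
\end{prop}
\begin{proof}
Since $\langle\rho,\beta\rangle<30$, the vector $\rho$ is the unique shortest element of $\rho+30Q$. Hence $h_\eta$ is minimal at $\eta=\rho$ and nowhere else. Letting $t\to0^+$ in the identity of characters $\mathrm{ch}_\eta(it)=\sum_{\eta'}S_{\eta,\eta'}\mathrm{ch}_{\eta'}(i/t)$ shows that $S_{\eta,\rho}\geq0$. So $\chi_\rho$ is a nonnegative character of $K(\cE)$, and it equals $\FP$.

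Put $D=\sum_w\det(w)\langle w\rho,\alpha_\eta\rangle\zeta^{-\langle w\rho,\eta\rangle}$. The reflection in $\beta$ sends $\rho$ to $\rho-29\beta$. Multiplying $w$ on the right by this reflection gives $2D=29\,C(\rho,\eta)$. On the other hand, $D$ is the derivative in the direction $\alpha_\eta$ of the Weyl denominator
\[\sum_w\det(w)e^{\langle w\rho,x\rangle}=\prod_{\alpha>0}2\sinh\frac{\langle\alpha,x\rangle}2\]
at $x=-2\pi i\eta/29$. Only the factor $\alpha=\alpha_\eta$ vanishes there, so $|D|=2f(\eta)$. Thus $|S_{\eta,\rho}|$ is proportional to $f(\eta)$.
\end{proof}

The vectors $2\rho$ and $2\eta_0$ are the neutral elements of the principal and subregular $\mathfrak{sl}_2$-triples. Under these, $\fg$ is a sum of irreducible modules of dimensions $2d+1$, where $d$ runs over
\[1,7,11,13,17,19,23,29\qquad\text{and}\qquad1,5,7,9,11,13,14,17,19,23,\]
respectively. For $j\geq1$, the number of roots with value $j$ is the number of $d\geq j$. Reducing modulo 29 gives the first two rows below, and the third is a permutation of the first.
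\begin{equation}\label{M}
\begin{array}{|c|cccccccccccccc|}\hline
j&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
M_j(\rho)&9&8&8&8&8&9&9&8&8&9&9&9&9&8\\
M_j(\eta_0)&10&9&9&9&9&9&9&8&8&8&8&8&8&7\\
M_j([13\rho])&8&9&8&9&9&8&8&8&9&8&9&8&9&9\\\hline
\end{array}
\end{equation}

\begin{cor}\label{boson}
The number $\FP(Z)$ is not totally positive.
\end{cor}
\begin{proof}
The residue of $|\eta|^2/2$ modulo 29 is invariant under $\fW\ltimes29Q$, and $13^2\cdot310-190=29\cdot1800$. So $[13\rho]$ has trivial twist. It differs from $\eta_0$ by (\ref{M}), hence equals $Z$, and
\[\FP(Z)=\frac{s_9\,s_{11}\,s_{13}\,s_{14}^2}{s_1^2\,s_3\,s_6\,s_7}.\]
Replacing each $s_j$ by $s_{7j}$ gives a Galois conjugate. It is negative, because $s_{63},s_{77},s_{21}>0$ and $s_{91},s_{42},s_{49}<0$.
\end{proof}

\subsection{Simplicity and complete anisotropy of $\cE$}

\begin{theo}\label{exotic}
The category $\cE$ is simple, completely anisotropic and not pointed. It is not Galois pseudo-unitary.
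\end{theo}
\begin{proof}
All twists have odd order, so a connected \'etale algebra has trivial twist by Lemma \ref{twist}. Its summands are then among $\1$ and $Z$. Lemma \ref{galois}(a) and Corollary \ref{boson} exclude $Z$, so $\cE$ is completely anisotropic.

By Corollary \ref{boson}, $\FP(Z)$ is not an integer. Hence $\cE$ is not pointed, and $Z$ lies in no symmetric subcategory. Twists in a symmetric subcategory are $\pm1$, so the only such subcategory of $\cE$ is $\Vep$. Consequently every nontrivial fusion subcategory $\cD$ is modular and has a twist of order 29. Normalize the twists of $\cD$ by a common scalar so as to obtain a representation of $\mathrm{SL}_2(\Z)$. Some normalized twist has order divisible by 29. The set of normalized twists is stable under $\sigma^2$ for every Galois automorphism $\sigma$ \cite[Theorem II]{DLN}, so $\cD$ has rank at least 14. If $\cD$ were proper, $\cE\simeq\cD\boxtimes\cD'$ would have rank at least 196. Thus $\cE$ is simple.

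Suppose $\cE^\sigma$ is pseudo-unitary, where $\sigma(\zeta)=\zeta^r$. From $\sigma(C(\eta,\eta_0))=\pm C(\eta,[r\eta_0])$ we obtain
\[\chi_{[r\eta_0]}(\eta)=\pm\sigma(\dim\eta)=\pm\FP(\eta)\qquad\text{for all }\eta.\]
The signs of such a character define a $\Z/2\Z$-grading of $\cE$, which is trivial because $\cE$ is simple and not pointed. So $[r\eta_0]=\rho$ by Proposition \ref{dims}. Then the first two rows of (\ref{M}) would be permutations of one another, and they are not.
\end{proof}

\section{Witt group generators}\label{gen}

The categories $\cC(\fg,q)$ can be degenerate, so we give the conjecture a generous reading.

\begin{theorem}[Convention]
Let $\cW_\text{qg}\subset\cW$ be generated by the following classes. Take any fusion subcategory $\cD$ of any $\cC(\fg,q)$ whose M\"uger center is Tannakian (possibly trivial), and de-equivariantize $\cD$ by that center.
\end{theorem}

For $1\leq r\leq14$ choose $\sigma_r\in\mathrm{Aut}(\mathbb{C})$ with $\sigma_r(\zeta)=\zeta^r$ and $\sigma_1=\id$, and put $\cE_r=\cE^{\sigma_r}$.

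\begin{theo}\label{main}
The classes $[\cE_1],\dots,[\cE_{14}]$ freely generate a subgroup $\Z^{14}$ of $\cW$, and
\[\cW=\cU\times\Z^{14}\]
for a subgroup $\cU$ containing $\cW_\textnormal{qg}$ and all Galois conjugates of $\cW_\textnormal{un}$. In particular no nonzero power of $[\cE]$ lies in $\cW_\textnormal{qg}$.
\end{theo}
\begin{proof}
Each $\cE_r$ and $\cE_r^\rev$ has the properties listed in Theorem \ref{exotic}. These categories have no nontrivial grading, so their ribbon structures are unique and are preserved by braided equivalences. By Lemma \ref{twists} the products of their twists are the 28 distinct numbers $\zeta^{\pm21r}$. Hence they are pairwise inequivalent, and Proposition \ref{split} provides $\cU$ and the decomposition.

None of the 28 categories has property (a) of Lemma \ref{inherit}. None has property (b) either, since the double braiding on $X\otimes X^*$ has eigenvalue $\theta_X^{-2}$. By (F2) and Lemma \ref{inherit}, $\cU$ therefore contains the class of every nondegenerate category with either property. Property (a) accounts for the Galois conjugates of $\cW_\text{un}$, for all pointed classes, and for the generators of $\cW_\text{qg}$ with $m\mid\ell$. If $m\nmid\ell$, the twists (\ref{st}) have order dividing $4\ell$. So property (b) accounts for the generators with $m\nmid\ell$ and $29\nmid\ell$.

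Suppose finally that $m\nmid\ell$ and $29\mid\ell$. By Proposition \ref{decomp}, Theorem \ref{undiv} and Lemma \ref{dich}, a fusion subcategory of $\cC(\fg,q)$ is $\cP_1$ or $\cC_0\boxtimes\cP_1$ with $\cP_1$ pointed, and its M\"uger center lies in $\cP_1$. It is thus enough to show $[\cC_0]\in\cU$. By Theorem \ref{undiv}, $\cC_0$ is its own completely anisotropic representative. It is simple of rank different from 44, so it contains none of the 28 categories.
\end{proof}

\begin{note}
Conjecture 8.3 of \cite{survey} concerns the Witt group of modular categories. Forgetting the ribbon structure maps that group to $\cW$, and sends the quantum group classes into $\cW_\text{qg}$. Since $\cE$ is modular and $[\cE]\notin\cW_\text{qg}$, the conjecture is false.
\end{note}

\section{Future Directions}

We do not know whether $\cW/\cW_\text{qg}$ has finite rank. Exceptional $W$-algebras for the other distinguished nilpotent orbits of $E_8$ are natural places to look for more classes. Theorem \ref{undiv} already covers the classical types for any such search.

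One may also try to repair the conjecture. We expect, but have not proved, that $\cE$ is closely related to tilting modules for quantum $E_8$ at $\ell=29$. This is one step below the Coxeter number, where the Weyl alcove is empty and the construction of Section \ref{qgdata} does not apply. It is reasonable to ask whether quantum group categories together with rational $W$-algebras generate the Witt group of modular categories.

Finally, a counterexample inside $\cW_\text{un}$ could not be detected by Lemma \ref{inherit}(a). It would require a different property that passes from all affine Lie algebra categories to their categories of local modules, or else a classification of their \'etale algebras.

\end{document}
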